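# The 2D inviscid MHD equations with partial hyperresistivity: global regularity beyond the Dini condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the two-dimensional MHD equations with zero viscosity and a directional or isotropic magnetic diffusion of strength $|\xi|^2g(|\xi|)$. Dong, Li and Wu treated directional diffusion with $g(r)=r^{2\beta-2}$, $\beta>1$. The best isotropic result, due to Ye, requires $\int^\infty dr/(rg(r))<\infty$. We prove global regularity for large data under a weaker, Osgood-type condition that allows this integral to diverge. An example is $g(r)=\log r\,\log\log r/\log\log\log r$. We also prove global existence and uniqueness for rough data, including vortex patches and some unbounded vorticities.

## 1. Introduction

### 1.1 The equations

On $\mathbb R^2$ we study

$$
\begin{cases}
\partial_tu+u\cdot\nabla u+\nabla p=b\cdot\nabla b,\\
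\partial_tb+u\cdot\nabla b+\mathcal Mb=b\cdot\nabla u,\\
\nabla\cdot u=\nabla\cdot b=0,\qquad (u,b)|_{t=0}=(u_0,b_0).
\end{cases}\tag{1.1}
$$

Here $\mathcal M=m(D)$ is a Fourier multiplier with an even, nonnegative, locally bounded symbol. We assume that $m$ is $C^2$ for $|\xi|\ge1$ and that, for some nondecreasing $g>0$,

$$
m(\xi)\ge c|\xi|^2g(|\xi|),\qquad |\partial^\alpha m(\xi)|\le C|\xi|^{-|\alpha|}m(\xi)\qquad(|\xi|\ge1,\ |\alpha|\le2).\tag{M}
$$

There are two main examples. Let $g$ be positive, nondecreasing and $C^2$ on $(0,\infty)$, with $r|g'|+r^2|g''|\le Cg$. *Isotropic diffusion* is $m(\xi)=|\xi|^2g(|\xi|)$. *Directional diffusion* is

$$
\mathcal Mb=\mathbb P\big(\Lambda_2^2g(\Lambda_2)b_1,\ \Lambda_1^2g(\Lambda_1)b_2\big),\tag{1.2}
$$

where $\Lambda_i$ has symbol $|\xi_i|$ and $\mathbb P$ is the Leray projection. Since $\hat b(\xi)$ is parallel to $(-\xi_2,\xi_1)$, the operator (1.2) has the scalar symbol

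$$
m(\xi)=\frac{\xi_1^4g(|\xi_1|)+\xi_2^4g(|\xi_2|)}{|\xi|^2}.
$$

The numerator is $C^2$, and its derivatives of order $a\le2$ are $O(|\xi|^{4-a}g(|\xi|))$. It is at least $\frac14|\xi|^4g(|\xi|/\sqrt2)\ge c|\xi|^4g(|\xi|)$. Thus (M) holds.

The model of Dong, Li and Wu [6] is (1.2) with $g(r)=\eta r^{2\beta-2}$. The projection is omitted in [6, (1.3)], where the stretching term $b\cdot\nabla u$ is also misprinted. The projection is necessary. Without it, the divergence of the magnetic equation gives
$$(|\xi_2|^{2\beta}-|\xi_1|^{2\beta})\,\xi_1\hat b_1=0,$$
which forces $b=0$ for divergence-free $b\in L^2$. With it, the curl of (1.1) is the vorticity–current system [6, (2.3)]. We therefore read the theorem of [6] as a statement about (1.1)–(1.2).

### 1.2 Previous results

Global regularity with zero viscosity and arbitrary smooth data has been obtained in the following cases.

* Cao–Wu–Yuan [5] and Jiu–Zhao [9] treat isotropic diffusion with $g=r^{2\beta-2}$, $\beta>1$.
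* Dong–Li–Wu [6] treat directional diffusion with the same $g$.
* Agélas [1] treats isotropic diffusion with $g=\log^\kappa(e+r^2)$, $\kappa>1$.
* Ye [12] treats isotropic diffusion under the Dini condition
$$
\int_1^\infty\frac{dr}{rg(r)}<\infty.\tag{D}
$$

These results take data in $H^s$ with $s>2$. To my knowledge, (D) is the weakest condition previously known. The case $g=1$ is a well-known open problem; see [11]. Yuan and Zhao [13] handle $g=1$ after adding a logarithmic viscosity.

### 1.3 New results

Put $r_\nu=\exp\exp\exp\nu$. We replace (D) by the following condition: there is a continuous nondecreasing $\Theta:[0,\infty)\to[1,\infty)$ such that

$$
\int_{r_\nu}^{r_{\nu+1}}\frac{dr}{rg(r)}\le\Theta(\nu)\quad(\nu=0,1,2,\dots),\qquad \int_0^\infty\frac{d\nu}{\Theta(\nu)}=\infty.\tag{O}
$$

Condition (D) says that these block integrals are summable. Condition (O) allows them to grow, for instance like $\nu\log\nu$.

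**Theorem 1.** *Assume (M) and (O). Let $u_0,b_0\in H^s(\mathbb R^2)$, $s>2$, be divergence free. Then (1.1) has a unique global solution such that, for every $T<\infty$,*
$$
u,b\in L^\infty(0,T;H^s),\qquad \mathcal M^{1/2}b\in L^2(0,T;H^s).
$$

Taking $\Theta$ constant recovers the four cases listed above. For new examples, let $L_i$ be the $i$-fold iterated logarithm. With $\nu=L_3(r)$ we have $d\nu=dr/(rL_1L_2)$. Hence Theorem 1 applies to both isotropic and directional diffusion when, for large $r$,

$$
g=L_1L_2\qquad\text{or}\qquad g=\frac{L_1L_2}{L_3L_4\cdots L_K}\quad(K\ge3).
$$

In contrast, (D) already fails for $g=L_1L_2L_3$.

The second theorem lowers the regularity of the data. Write $\omega=\partial_1u_2-\partial_2u_1$ and $j=\partial_1b_2-\partial_2b_1$. For integers $n\ge1$ define

$$
[f]_n=\sup_{|A|=4^{-n}}\Big(\frac1{|A|}\int_A|f|^2\Big)^{1/2},\qquad h_n=\frac1{g(2^n)},\qquad H_n=\sum_{k=1}^nh_k.
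$$

The supremum is over all measurable sets of the given measure.

**Theorem 2.** *Assume (M). Let $u_0\in H^1$ and $b_0\in H^\sigma$, $\sigma>1$, be divergence free, with $\omega_0\in L^4$. Suppose that*

$$
\sum_{n\ge1}\frac{\exp(-K\sqrt{H_n})}{n\,(1+[\omega_0]_n)}=\infty\qquad\text{for every }K>0.\tag{Y}
$$

*Then (1.1) has a unique global distributional solution such that, for every $T<\infty$,*

$$
u,b\in C([0,T];L^2)\cap L^\infty(0,T;H^1\cap L^\infty),\qquad \mathcal M^{1/2}b\in L^2(0,T;L^2).\tag{1.3}
$$

*It satisfies $\nabla b\in L^1(0,T;L^\infty)$ and*

$$
[\omega(t)]_n\le C_T(1+[\omega_0]_n)\exp\big(C_T\sqrt{H_n}\big)\qquad(t\le T,\ n\ge1).\tag{1.4}
$$

Since $[\omega_0]_n\le2\|\omega_0\|_{L^{2n}}$, condition (Y) holds in each of the following cases.

* (D) holds, as in [6], and $\|\omega_0\|_{L^p}=O(\log p)$ as $p\to\infty$.
* $g=L_1L_2/L_3^\theta$ with $0\le\theta<1$, and $\|\omega_0\|_{L^p}=O((\log p)^a)$ with $a<1$. Here $\exp(K\sqrt{H_n})=(\log n)^{o(1)}$.

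Both cases include bounded vorticity.

**Scope.** The gain over (D) is by iterated logarithms. We do not settle $g=1$ or $g=\log r$. However, (D) is exactly the condition under which the operators forcing the vorticity are bounded on $L^\infty$ (Remark 5). Passing it requires a replacement for the linear Gronwall estimate on $\|\omega\|_{L^\infty}$ used in [12].

**Method and credits.** We reduce (1.1) to a vorticity transport equation forced by a singular integral. For $\mathcal M=-\Delta$ such a reduction appears in [13], and the resulting model is studied in [7]. We also use the curl structure of the induction equation, as in [6]. We then estimate the vorticity in the norms $[\,\cdot\,]_n$, which transport preserves. A weighted version of Calderón's rearrangement inequality [4] gives a triangular system of inequalities for these norms. We close it with a logarithmic estimate of Beale–Kato–Majda type [3]. The uniqueness argument follows Yudovich [14].

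## 2. Multiplier estimates

Write $\|\cdot\|_p=\|\cdot\|_{L^p}$. Multiplying $g$ by a constant, we may assume $g\ge1$ on $[1,\infty)$. Then $(h_k)$ is nonincreasing and $0<h_k\le1$.

Each $[\,\cdot\,]_n$ is a norm, invariant under measure-preserving bijections. The definition gives

$$
[f]_n\le[f]_{n+1},\qquad [f]_n\le4^{n/p}\|f\|_p\quad(2\le p\le\infty),\qquad |\{|f|>[f]_n\}|\le4^{-n}.\tag{2.1}
$$

Fix a smooth radial cutoff $\chi$ equal to $1$ for $|\xi|\le2$ and to $0$ for $|\xi|\ge4$. Set $\Delta_0=\chi(D)$ and $\Delta_k=\chi(2^{-k}D)-\chi(2^{1-k}D)$ for $k\ge1$. For $k\geq1$ the symbol of $\Delta_k$ is supported in $\mathcal A_k=\{2^k\le|\xi|\le2^{k+2}\}$.

We use the Hörmander–Mikhlin theorem in the following form [8, Theorem 6.2.7]. If $|\partial^\alpha\rho|\le B|\xi|^{-|\alpha|}$ for $|\alpha|\le2$, then

$$
\|\rho(D)f\|_p\le CBp\,\|f\|_p\qquad(2\le p<\infty),\tag{2.2}
$$

with an absolute constant $C$.

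**Lemma 3.** *Let $k\ge1$. Let $\rho\in C^2(\mathbb R^2)$ be supported in $|\xi|\le2^{k+3}$, with $|\partial^\alpha\rho|\le B2^{-k|\alpha|}$ for $|\alpha|\le2$. Then:*

(a) $\|\rho(D)f\|_p\le CB\,2^{2k(1/p_0-1/p)}\|f\|_{p_0}$ *for* $1\le p_0\le p\le\infty$;

(b) $\|\rho(D)f\|_\infty\le CB[f]_k$;

(c) $\|\rho(D)(af)-a\rho(D)f\|_\infty\le C_qB\,2^{-k(1-2/q)}\|\nabla a\|_\infty\|f\|_q$ *for* $2<q<\infty$.

*Proof.* We have $\rho(D)f(x)=\int K(y)f(x-2^{-k}y)\,dy$ with $\hat K=\rho(2^k\cdot)$. Fourier inversion and Plancherel's theorem give
$$\|K\|_\infty+\|(1+|y|)^2K\|_2\le CB.$$
In particular $\|K\|_1\le CB$, and Young's inequality gives (a).

By Cauchy–Schwarz,
$$
|\rho(D)f(x)|^2\le CB^2\int(1+|y|)^{-4}|f(x-2^{-k}y)|^2\,dy.
$$
The integral of $|f(x-2^{-k}y)|^2$ over any unit square is at most $[f]_k^2$. Summing over a tiling gives (b).

The left side of (c) is at most $2^{-k}\|\nabla a\|_\infty\||y|K\|_{q'}2^{2k/q}\|f\|_q$. Since $(1+|y|)^{-1}\in L^{2q/(q-2)}$, Hölder's inequality gives $\||y|K\|_{q'}\le C_qB$. ∎

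The next lemma is the main harmonic-analysis estimate. It bounds the norm of index $n$ using only the $L^2$ norm and the norms of index at most $n$, and it requires no summability of the weights.

**Lemma 4.** *Let $1\ge\eta_1\ge\eta_2\ge\dots>0$. Let $\tau$ be $C^2$ for $|\xi|\ge1$, with $|\partial^\alpha\tau|\le B\eta_k2^{-k|\alpha|}$ on $\mathcal A_k$ for all $k\ge1$ and $|\alpha|\le2$. Then, for $f\in L^2$, $n\ge1$ and $1\le N\le\infty$,*

$$
\Big[\sum_{k=1}^N\tau(D)\Delta_kf\Big]_n\le CB\Big(\|f\|_2+\sum_{k=1}^{\min(n,N)}\eta_k[f]_k\Big).
$$

*Proof.* We may take $B=1$ and $f$ real. The terms with $k\le\min(n,N)$ are bounded by Lemma 3(b). If $N>n$, put
$$S=\eta_n^{-1}\sum_{n<k\le N}\tau(D)\Delta_k.$$
The annuli have bounded overlap, so (2.2) gives $\|S\|_{L^p\to L^p}\le Cp$ for $2\le p<\infty$, uniformly in $n$ and $N$. Since $\eta_n\le\eta_k\le1$ for $k\le n$, it suffices to prove

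$$
[Sf]_n\le C\Big(\|f\|_2+\sum_{k=1}^n\lambda_k\Big),\qquad\lambda_k=[f]_k.\tag{2.3}
$$

Let $f_k=\operatorname{sgn}(f)\min(|f|,\lambda_k)$, and decompose
$$
f=f_1+\sum_{k=1}^{n-1}(f_{k+1}-f_k)+(f-f_n).
$$
To each piece $w$ we apply $[Sw]_n\le Cp\,4^{n/p}\|w\|_p$, with its own exponent $p$.

For $f_1$, take $p=2n$. Interpolation and Young's inequality give
$$
[Sf_1]_n\le Cn\|f\|_2^{1/n}\lambda_1^{1-1/n}\le C(\|f\|_2+n\lambda_1).
$$
By (2.1), $f_{k+1}-f_k$ vanishes outside a set of measure at most $4^{-k}$. It is bounded by $\lambda_{k+1}-\lambda_k$. Taking $p=2(n-k)$ gives
$$
[S(f_{k+1}-f_k)]_n\le C(n-k)(\lambda_{k+1}-\lambda_k).
$$
Finally, $f-f_n$ vanishes outside a set of measure at most $4^{-n}$, so $\|f-f_n\|_2\le2^{-n}\lambda_n$. Taking $p=2$ gives $[S(f-f_n)]_n\le C\lambda_n$.

Now (2.3) follows from the identity
$$n\lambda_1+\sum_{k=1}^{n-1}(n-k)(\lambda_{k+1}-\lambda_k)=\sum_{k=1}^n\lambda_k.\qquad∎$$

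For $i,l\in\{1,2\}$ define
$$
\mathcal R_{il}^k=\partial_i\partial_l\mathcal M^{-1}\Delta_k,\qquad \mathcal R_{il}=\sum_{k\ge1}\mathcal R_{il}^k,\qquad \mathcal K=-\mathcal R_{11}-\mathcal R_{22}.
$$
By (M), Lemma 4 applies to $\tau=-\xi_i\xi_l/m$ with $\eta_k=h_k$. Lemma 3(a), applied with a cutoff equal to one on $\mathcal A_k$ and supported in $2^{k-1}\le|\xi|\le2^{k+3}$, also gives

$$
\|\mathcal R^k_{il}f\|_p\le Ch_k\|\Delta_kf\|_p\qquad(1\le p\le\infty).\tag{2.4}
$$

The map $\omega\mapsto\nabla u$ satisfies the hypotheses of Lemma 4 with $\eta_k=1$. Hence

$$
\|\Delta_k\nabla u\|_\infty\le C[\omega]_k\quad(k\ge1),\qquad[\nabla u]_n\le C(\|\omega\|_2+n[\omega]_n).\tag{2.5}
$$

**Remark 5.** Under (D), (2.4) shows that $\mathcal R_{il}$ is bounded on $L^\infty$. The converse holds when $m\le C|\xi|^2g(|\xi|)$ for $|\xi|\ge1$, as in both main examples. Take $\hat f=\xi_1\xi_2\varphi(|\xi|)$ with $0\le\varphi\in C_c^\infty(2,4)$, $\varphi\ne0$. Then $f$ is Schwartz and $f(0)=0$, so the functions $F_N=\sum_{k=1}^Nf(2^k\cdot)$ are uniformly bounded. But
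$$
-\mathcal R_{12}F_N(0)=c\sum_{k=1}^N\int\frac{4^k\xi_1^2\xi_2^2}{m(2^k\xi)}\varphi(|\xi|)\,d\xi\ge c'\sum_{k=1}^Nh_{k+2},
$$
which is unbounded if (D) fails.

## 3. Reduction to a forced vorticity equation

We use the standard local theory, which needs only $m\ge0$. For divergence-free data in $H^s$, $s>2$, the Friedrichs method and the Kato–Ponce commutator estimate [10] give a unique maximal solution on an interval $[0,T^*)$. It is continuous in $H^{s'}$ for $s'<s$, and

$$
\|(u,b)(t)\|_{H^s}^2+2\int_0^t\|\mathcal M^{1/2}b\|_{H^s}^2\,dt'\le Y(t)^2,\tag{3.1}
$$

where
$$
Y(t)=\big(e^e+\|(u_0,b_0)\|_{H^s}\big)\exp\Big(C_s\int_0^t(\|\nabla u\|_\infty+\|\nabla b\|_\infty)\,dt'\Big).
$$
The local existence time depends only on the $H^s$ norm. Thus $Y$ is unbounded if $T^*<\infty$.

Fix $T<\infty$. All time norms in this section are taken on $I=[0,\min(T,T^*))$.

**Proposition 6.** *Assume (M), and let $1<\sigma\le2$. Then*

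$$
\|(u,b)\|_{L^\infty_t(H^1\cap L^\infty)}+\|\mathcal M^{1/2}b\|_{L^2_tH^1}+\|\nabla b\|_{L^1_tL^\infty}\le C,\tag{3.2}
$$

*and*

$$
\partial_t\omega+u\cdot\nabla\omega=\sum_{i,l}b_ib_l\,\mathcal R_{il}\omega+F,\qquad\|F\|_{L^1_tL^\infty}\le C.\tag{3.3}
$$

*The constant depends only on $m$, $\sigma$, $T$ and an upper bound for $\|u_0\|_{H^1}+\|\omega_0\|_4+\|b_0\|_{H^\sigma}$.*

*Proof.* Put $\delta=(\sigma-1)/2\in(0,\frac12]$, and define $q\in(2,4]$ by $1-2/q=\delta$.

**Step 1: the $H^1$ bound.** By (M), $\|\nabla f\|_2^2\le\|f\|_2^2+C\|\mathcal M^{1/2}f\|_2^2$. The energy identity therefore bounds $(u,b)$ in $L^\infty_tL^2$, and $\mathcal M^{1/2}b$ and $j$ in $L^2_tL^2$. Taking curls in (1.1) gives
$$
\partial_t\omega+u\cdot\nabla\omega=b\cdot\nabla j,\qquad\partial_tj+u\cdot\nabla j+\mathcal Mj=b\cdot\nabla\omega+Q,
$$
with $|Q|\le C|\nabla u||\nabla b|$. We have
$$\Big|\int Qj\Big|\le C\|\omega\|_2\|j\|_4^2\le C\|\omega\|_2\|j\|_2\|\nabla j\|_2.$$
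Consequently,
$$
\frac d{dt}\big(\|\omega\|_2^2+\|j\|_2^2\big)+\|\mathcal M^{1/2}j\|_2^2\le C\|j\|_2^2(1+\|\omega\|_2^2).
$$
Gronwall's inequality gives the two $H^1$ bounds in (3.2). In particular, $u$ and $b$ are bounded in $L^\infty_tL^p$ for each $2\le p<\infty$.

**Step 2: $b\in L^\infty_tW^{1,q}$.** Let $E=u\times b=u_1b_2-u_2b_1$ and $\nabla^\perp=(-\partial_2,\partial_1)$. The induction equation and its curl are

$$
\partial_tb+\mathcal Mb=-\nabla^\perp E,\qquad\partial_tj+\mathcal Mj=-\Delta E.\tag{3.4}
$$

For $k\ge1$ let $\mu_k=\min_{\mathcal A_k}m\ge c4^k$. The bound $|\nabla\log m|\le C/|\xi|$ gives $m\le C\mu_k$ on $\mathcal A_k$. On this annulus, for $|\alpha|\le2$,
$$|\partial^\alpha e^{-tm}|\le C2^{-k|\alpha|}(1+tm)^2e^{-tm}\le C2^{-k|\alpha|}e^{-t\mu_k/2}.$$
Lemma 3(a) therefore yields

$$
\|e^{-t\mathcal M}\Delta_kf\|_p\le C2^{2k(1/p_0-1/p)}e^{-t\mu_k/2}\|f\|_{p_0}\qquad(1\le p_0\le p\le\infty).\tag{3.5}
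$$

By Step 1, $\|\nabla E\|_{3/2}\le C(\|\nabla u\|_2\|b\|_6+\|u\|_6\|\nabla b\|_2)\le C$. Duhamel's formula, Bernstein's inequality and (3.5) give
$$
\|\Delta_k\nabla b(t)\|_q\le C2^{k(2-2/q-\sigma)}+C2^{k(1/3-2/q)}\le C(2^{-k\delta}+2^{-k/6}).
$$
Thus $b$ is bounded in $L^\infty_tW^{1,q}$, and hence in $L^\infty_tL^\infty$. It follows that, for every $t\in I$,
$$
\|\nabla E\|_2\le C\big(\|b\|_\infty\|\nabla u\|_2+\|u\|_{2/\delta}\|\nabla b\|_q\big)\le C.
$$

**Step 3: the time derivative $v=\partial_tb$.** By Duhamel's formula,
$$
v=-\mathcal Me^{-t\mathcal M}b_0-\nabla^\perp E+\int_0^t\mathcal Me^{-(t-t')\mathcal M}\nabla^\perp E\,dt'.
$$
The last two terms are bounded in $L^2_tL^2$, by Plancherel's theorem and Young's inequality in time for each fixed $\xi$. For the first term, $m$ is bounded on the support of $\chi$, and
$$
\|\mathcal Me^{-t\mathcal M}\Delta_kb_0\|_{L^1_tL^2}\le C\|\Delta_kb_0\|_2\le C2^{-k\sigma}\qquad(k\ge1).
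$$
Hence $\|v\|_{L^1_tL^2}\le C$.

In particular, $u$ and $b$ are locally absolutely continuous in time with values in $L^2$, and $\partial_tE=\partial_tu\times b+u\times v$. Integrating by parts in time gives
$$
\Delta_kv=-\mathcal Me^{-t\mathcal M}\Delta_kb_0-e^{-t\mathcal M}\Delta_k\nabla^\perp E(0)-\int_0^te^{-(t-t')\mathcal M}\Delta_k\nabla^\perp\partial_tE\,dt'.
$$
For $2\le p\le\infty$, the first two terms have $L^1_tL^p$ norm at most $C2^k(2^{-k\sigma}+4^{-k})\le C2^{-2k\delta}$. Using (3.5) for the third, we obtain, for $1\le p_0\le p$,

$$
\|\Delta_kv\|_{L^1_tL^p}\le C2^{-2k\delta}+C2^{-k+2k(1/p_0-1/p)}\|\partial_tE\|_{L^1_tL^{p_0}}.\tag{3.6}
$$

By Step 1, $\partial_tu=\mathbb P(b\cdot\nabla b-u\cdot\nabla u)$ is bounded in $L^\infty_tL^{3/2}$. Therefore
$$\|\partial_tE\|_{3/2}\le\|\partial_tu\|_{3/2}\|b\|_\infty+\|u\|_6\|v\|_2$$
is bounded in $L^1_t$. Taking $(p_0,p)=(3/2,q)$ in (3.6) gives

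$$
\sum_{k\ge0}\|\Delta_kv\|_{L^1_tL^q}\le C.\tag{3.7}
$$

**Step 4: $\omega\in L^\infty_tL^q$.** Apply $\partial_i\mathcal M^{-1}(1-\Delta_0)$ to the second equation in (3.4). This gives

$$
\partial_ij=\mathcal K\partial_iE+G_i,\qquad G_i=\partial_i\Delta_0j-\mathcal R_{i1}v_2+\mathcal R_{i2}v_1.\tag{3.8}
$$

By (2.4) and (3.7), $\|G\|_{L^1_tL^q}\le C$. The operator $\mathcal K$ is bounded on $L^q$ by (2.2). By Step 2,
$$
\|\nabla E\|_q\le C(\|\nabla u\|_q+\|u\|_\infty)\le C(1+\|\omega\|_q).
$$
The vorticity equation now implies
$$
\|\omega(t)\|_q\le\|\omega_0\|_q+C\int_0^t\|\nabla j\|_q\,dt'\le C+C\int_0^t\|\omega\|_q\,dt'.
$$
Thus $u$ is bounded in $L^\infty_tW^{1,q}$, and hence in $L^\infty_tC^\delta$.

**Step 5: bounds in $L^\infty$.** Now $\nabla E$ and $\partial_tu$ are bounded in $L^\infty_tL^q$. By (3.7), $\partial_tE$ is bounded in $L^1_tL^q$. Taking $(p_0,p)=(q,\infty)$ in (3.6) gives $\|\Delta_kv\|_{L^1_tL^\infty}\le C2^{-k\delta}$. By (2.4),
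$$
\|G\|_{L^1_tL^\infty}\le C.
$$
Duhamel's formula and (3.5) also give
$$
\|\Delta_k\nabla b\|_{L^1_tL^\infty}\le C4^{-k}\big(2^{k(2-\sigma)}+2^{k(1+2/q)}\big)\le C2^{-k\delta}.
$$
Hence $\|\nabla b\|_{L^1_tC^{\delta/2}}\le C$, which completes (3.2).

**Step 6: the principal term.** Write
$$
\mathcal K\partial_iE=(\mathcal K\partial_iu)\times b+\big\{\mathcal K(\partial_iu\times b)-(\mathcal K\partial_iu)\times b\big\}+\mathcal K(u\times\partial_ib).
$$
Summing Lemma 3(c) over $k$ bounds the term in braces by $C\|\nabla b\|_\infty\|\nabla u\|_q$. By (2.4), the last term is bounded by $C\|u\times\partial_ib\|_{C^{\delta/2}}$. Both terms are therefore bounded in $L^1_tL^\infty$.

Finally, $\Delta u=\nabla^\perp\omega$ gives $\mathcal K\partial_iu=(\mathcal R_{i2}\omega,-\mathcal R_{i1}\omega)$. Thus
$$(\mathcal K\partial_iu)\times b=\sum_lb_l\mathcal R_{il}\omega.$$
Multiplying (3.8) by $b_i$ and summing over $i$ proves (3.3). ∎

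Set $a_n(t)=[\omega(t)]_n$. The flow of $u$ preserves measure. Integrating (3.3) along this flow and using Minkowski's inequality, we obtain

$$
a_n(t)\le[\omega_0]_n+C+C\int_0^t\sum_{i,l}[\mathcal R_{il}\omega]_n\,dt',\tag{3.9}
$$

with $C$ as in Proposition 6 and independent of $n$.

## 4. Proof of Theorem 1

It suffices to bound $Y$ on $I$ for every $T$. We use Proposition 6 with $\sigma=2$. Constants may now also depend on $s$ and on the $H^s$ norm of the data.

**Step 1: a weight.** Let $\phi_n=\sqrt{\log(e+n)}$. We claim that

$$
\sum_{k=1}^nh_k\phi_k\le C\phi_n\,\Theta(2\log\phi_n).\tag{4.1}
$$

For $k\ge5$ we have $2^{k-1}>r_0=e^e$. By the monotonicity of $g$,
$$
h_k\phi_k\le C\int_{2^{k-1}}^{2^k}\frac{\sqrt{\log\log r}}{rg(r)}\,dr.
$$
On $[r_\nu,r_{\nu+1}]$ we have $\log\log r\le e^{\nu+1}$. If this block meets $[r_0,2^n]$, then $e^\nu\le\log\log2^n\le\phi_n^2$. Hence (O) gives
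$$
\sum_{k=1}^nh_k\phi_k\le C+C\sum_{0\le\nu\le2\log\phi_n}e^{\nu/2}\Theta(\nu).
$$
Since $\Theta$ is nondecreasing and at least $1$, summing the geometric series proves (4.1).

**Step 2: removing the highest frequencies.** Define
$$
N(t)=\Big\lceil\frac{\log Y(t)}{(s-2)\log2}\Big\rceil,\qquad\Phi(t)=\sqrt{\log\log Y(t)},\qquad W(t)=\sup_{n\ge1}\frac{a_n(t)}{\phi_n}.
$$
The function $W$ is finite and continuous on $I$, because $\omega\in C(I;L^\infty)$. Also $\Phi\ge1$, $N\le C\log Y$ and $\phi_N\le C\Phi$. By Bernstein's inequality and (3.1),

$$
\sum_{k>N}\big(\|\Delta_k\nabla u\|_\infty+\|\mathcal R_{il}^k\omega\|_\infty\big)\le C2^{-N(s-2)}Y\le C.\tag{4.2}
$$

**Step 3: the vorticity.** Lemma 4, (4.2) and (4.1) give, for every $n$,
$$
[\mathcal R_{il}\omega]_n\le C+CW\sum_{k\le\min(n,N)}h_k\phi_k\le C+C\phi_n\Theta(2\log\phi_N)W.
$$
Insert this in (3.9), divide by $\phi_n$ and take the supremum over $n$. We obtain

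$$
W(t)\le C+C\int_0^t\Theta\big(2\log(C\Phi)\big)W\,dt'.\tag{4.3}
$$

**Step 4: the Sobolev norm.** By (2.5), (3.2) and (4.2),

$$
\|\nabla u\|_\infty\le C+C\sum_{k=1}^Na_k\le C+CNa_N.\tag{4.4}
$$

Since $Na_N\le C(\log Y)\Phi W$, it follows that
$$
\Phi'=\frac{C_s(\|\nabla u\|_\infty+\|\nabla b\|_\infty)}{2\Phi\log Y}\le C(1+W+\|\nabla b\|_\infty).
$$
Integrating and using (3.2), we get

$$
\Phi(t)\le C+C\int_0^tW\,dt'.\tag{4.5}
$$

**Step 5: conclusion.** Let $Z=\Phi+W$. By (4.3) and (4.5), for some $C_1\ge1$,
$$
Z(t)\le U(t):=C_1+C_1\int_0^tZ\,\Theta\big(2\log(C_1Z)\big)\,dt'.
$$
The function $\zeta=2\log(C_1U)$ satisfies $\zeta'\le2C_1\Theta(\zeta)$. Therefore
$$
\int_{\zeta(0)}^{\zeta(t)}\frac{d\nu}{\Theta(\nu)}\le2C_1T.
$$
By (O), $\zeta$ is bounded on $I$. So are $Z$, $\Phi$ and $Y$. Thus $T^*=\infty$, and (3.1) gives the stated regularity. Uniqueness is part of the local theory. ∎

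## 5. Proof of Theorem 2

We may assume $\sigma\le2$. Mollify the data with a nonnegative kernel of integral one. This preserves the divergence constraints. It does not increase $[\omega_0]_n$ or the data norms in Proposition 6. We first consider the resulting smooth solutions, with $s=3$.

**Step 1: the bound (1.4).** By (3.9) and Lemma 4 with $N=\infty$,

$$
a_k(t)\le[\omega_0]_k+C+C\int_0^t\sum_{l=1}^kh_la_l\,dt',\tag{5.1}
$$

uniformly in the mollification. Let $0<\lambda\le1$ and $H_0=0$. Since $1-e^{-x}\ge x/2$ on $[0,1]$,
$$
\sum_{l=1}^kh_le^{\lambda H_l}\le\frac2\lambda\sum_{l=1}^k\big(e^{\lambda H_l}-e^{\lambda H_{l-1}}\big)\le\frac2\lambda e^{\lambda H_k}.
$$
Fix $n$ and put $X(t)=\max_{k\le n}e^{-\lambda H_k}a_k(t)$. Then (5.1) gives
$$X(t)\le[\omega_0]_n+C+\frac{2C}\lambda\int_0^tX\,dt'.$$
By Gronwall's inequality,
$$
a_n(t)\le([\omega_0]_n+C)\exp(\lambda H_n+2CT/\lambda).
$$
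Choosing $\lambda=(1+H_n)^{-1/2}$ proves (1.4) for the smooth solutions.

Let $A_n\ge1$ denote the right side of (1.4). By (Y),

$$
\sum_{n\ge1}\frac1{nA_n}=\infty.\tag{5.2}
$$

**Step 2: the smooth solutions are global.** Estimate (4.4) did not use (O). With $z=\log Y/\log2$, it gives
$$
z'\le C(1+\|\nabla b\|_\infty)\lceil z\rceil A_{\lceil z\rceil}.
$$
By (3.2) and (5.2), $z$ is bounded on $I$. Hence these solutions are global. By (2.5), on $[0,T]$ they satisfy

$$
[\nabla u(t)]_n\le CnA_n,\qquad\|\nabla b\|_{L^1_tL^\infty}\le C,\tag{5.3}
$$

uniformly in the mollification.

**Step 3: stability.** Let $(u,b)$ and $(\tilde u,\tilde b)$ be two solutions in the class (1.3), and suppose that the first satisfies (5.3). The differences $w=\tilde u-u$ and $d=\tilde b-b$ solve
$$
\begin{aligned}
\partial_tw+\tilde u\cdot\nabla w+w\cdot\nabla u+\nabla\pi&=\tilde b\cdot\nabla d+d\cdot\nabla b,\\
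\partial_td+\tilde u\cdot\nabla d+w\cdot\nabla b+\mathcal Md&=\tilde b\cdot\nabla w+d\cdot\nabla u.
\end{aligned}
$$
All quadratic terms lie in $L^\infty_tL^2$, so the $L^2$ energy identity is valid. With $\varrho=|w|^2+|d|^2$ and $y=\int\varrho\,dx$, it gives
$$
y'\le2\int|\nabla u|\varrho\,dx+2\|\nabla b\|_\infty y.
$$
The set where $|\nabla u|>[\nabla u]_n$ has measure at most $4^{-n}$. By Cauchy–Schwarz, the integral of $|\nabla u|$ over this set is at most $4^{-n}[\nabla u]_n$. Therefore, for every $n$,
$$
\int|\nabla u|\varrho\,dx\le[\nabla u]_n\big(y+4^{-n}\|\varrho\|_\infty\big)\le CnA_n(y+4^{-n}).
$$

Define $\Omega(x)=\inf_{n\ge1}nA_n(x+4^{-n})$ for $x\ge0$. This function is concave and nondecreasing, and $\Omega(x)\ge x$. We have shown that
$$y'\le C(1+\|\nabla b\|_\infty)\Omega(y).$$
On $[4^{-n},4^{1-n}]$ we have $\Omega(x)\le2nA_nx$. So (5.2) implies $\int_0^1dx/\Omega(x)=\infty$. As in Osgood's lemma [2, Lemma 3.4], integration gives
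$$
\int_{y(0)+\varepsilon}^{y(t)+\varepsilon}\frac{dx}{\Omega(x)}\le C\qquad(\varepsilon>0,\ t\le T).
$$
Hence $y(0)=0$ implies $y\equiv0$. Also, $\sup_{[0,T]}y\to0$ as $y(0)\to0$, uniformly over solutions obeying fixed bounds in (1.3) and (5.3).

**Step 4: passage to the limit.** By (3.2) and Step 3, the smooth solutions form a Cauchy family in $C([0,T];L^2)$ for every $T$. The quadratic terms, written in divergence form, converge in distributions. Thus the limit solves (1.1).

Weak lower semicontinuity and Fatou's lemma show that the limit satisfies (1.3), (1.4) and (5.3). Here $[\,\cdot\,]_n$ is weakly lower semicontinuous on $L^2$ because it is a supremum of continuous seminorms. By Step 3, every solution in the class (1.3) with the same data coincides with this one. ∎
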